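\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fq}{\F_q}
\newcommand{\Pm}{\mathcal{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Ord}{\mathcal{R}}
\newcommand{\Row}{\mathcal{J}}
\newcommand{\Blk}{\mathcal{I}}
\newcommand{\D}[1]{\partial^{(#1)}}

\title{Sumsets of primitive elements in a finite field of odd order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent We prove that, for every sufficiently large odd prime power $q$, the set of primitive elements of $\Fq$ is not of the form $A+B$ with $|A|,|B|\geq 2$. For prime $q$ this was conjectured by Dartyge and S\'ark\"ozy. More precisely, such a sumset, if it consists of primitive elements, contains a proportion at most $3/4+o(1)$ of them, and $3/4$ is best possible.
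\end{abstract}

\section{Introduction}
Let $q=p^m$ be a power of an odd prime $p$, and let $\Pm$ be the set of the $\phi(q-1)$ primitive elements of $\Fq$. S\'ark\"ozy \cite{Sark} conjectured that the quadratic residues modulo a large prime do not form a sumset, and Dartyge and S\'ark\"ozy \cite{DS} made the same conjecture for the primitive roots. The problem has since been studied in arbitrary finite fields \cite{Shp,WuShe}. Here we solve it for all large fields of odd order.

Suppose that
\begin{equation}\label{sets}
A,B\subseteq\Fq,\qquad |A|\geq2,\qquad |B|\geq2,
\end{equation}
and write $A+B=\{a+b:a\in A,\ b\in B\}$. Can we have
\begin{equation}\label{decomp}
A+B=\Pm
\end{equation}
for arbitrarily large $q$? Singletons are excluded because they give trivial solutions. Even $q$ are excluded because, whenever $2^m-1$ is prime, the primitive elements of $\F_{2^m}$ are all the elements other than $0$ and $1$, and this set is unchanged on adding $\{0,1\}$.

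Dartyge and S\'ark\"ozy \cite{DS} showed, for prime $q$, that (\ref{sets}) and (\ref{decomp}) force both sets to have size $q^{1/2+o(1)}$. This was sharpened by Shparlinski \cite{Shp}, who obtained $\phi(q-1)/\sqrt q\ll|A|,|B|\ll\sqrt q$, and there are further refinements by Wu and She \cite{WuShe}. The square root is the natural limit of these character sum arguments.

Using Stepanov's method, Hanson and Petridis \cite{HP} proved that $|A||B|\leq(p-1)/2$ whenever $A+B$ consists of non-squares in $\F_p$. From this starting point Kalmynin \cite{Kal} proved S\'ark\"ozy's conjecture on quadratic residues, and Rudnev and Tyrrell \cite{RT} treated general subgroups of $\F_p^\times$. A decomposition of a subgroup forces equality in the Hanson--Petridis bound, but (\ref{decomp}) does not. Very recently Cochrane \cite[Prop.~1.3]{Coch} proved that
\begin{equation}\label{cochrane}
\min\{|A|,|B|\}<10p^{2/5}\quad\text{if $A+B$ consists of non-squares in $\F_p$.}
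\end{equation}
Although it is not noted there, (\ref{cochrane}) and the bounds just quoted rule out (\ref{decomp}) for large prime $q$. We prove the following stronger statement, for all odd $q$.

\begin{thm}\label{main}
Let $q$ be an odd prime power. If $A,B$ satisfy $(\ref{sets})$ and $A+B\subseteq\Pm$, then
\begin{equation}\label{bound}
|A+B|\leq\left(\tfrac34+o(1)\right)\phi(q-1)
\end{equation}
as $q\to\infty$, uniformly in $A$ and $B$. In particular, $(\ref{decomp})$ has no solution satisfying $(\ref{sets})$ once $q$ is sufficiently large. The constant $3/4$ cannot be reduced.
\end{thm}

No analogue of (\ref{cochrane}) holds in all finite fields. If $q=r^2$ and $w$ is a non-square, we may split $w\F_r$ into two nearly equal parts $-A$ and $B$, and then $A+B$ consists of non-squares. Most of our work goes into showing that examples of this shape are the only obstacle. For $q=r^2$, a \emph{line} is a set $c+w\F_r$ with $w\neq0$, and a \emph{circle} is a set $\{u\in\Fq:(u-c)^{r+1}=\nu\}$ with $\nu\in\F_r^\times$.

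\begin{thm}\label{inverse}
Let $q$ be a sufficiently large odd prime power. Suppose that $|A|,|B|\geq q^{99/200}$ and that $A+B$ consists of non-squares in $\Fq$. Then $q$ is a square, and there is a line or circle containing all but $O(q^{1/200})$ elements of $-A$ and of $B$.
\end{thm}

This may be compared with the theorem of Blokhuis \cite{Blok} that a set of exactly $r$ elements of $\F_{r^2}$ with square differences is a line. For prime $q$, Theorem~\ref{inverse} is contained in (\ref{cochrane}), which we use as a black box. For $m\geq2$ we borrow three ideas from \cite{Coch}: to work with products of shifted powers, to save dimensions by means of a recurrence, and to examine the resulting relation at the zeros of the factors. The argument of \cite{Coch} differentiates fewer than $p$ times, whereas we need derivatives of order about $\sqrt q$ in any odd characteristic.

We proceed as follows. In \S\ref{sums} character sums dispose of the case in which one summand is small. In \S\ref{spaces} we bound the dimension of a space of functions attached to $B$, and in \S\ref{operators} we use differential operators to deduce that $B$ lies on an algebraic curve. The case $q=p^3$ needs a variant, which is given in \S\ref{cubic}. In \S\ref{circles} we identify the curve and finish the proofs of both theorems. All implied constants are absolute, and we have not tried to optimise the exponent $99/200$.

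\section{A round of character sums}\label{sums}
Let $\chi$ be the quadratic character of $\Fq$, and extend all multiplicative characters by the value $0$ at $0$. Let $W(t)$ be the number of square-free divisors of $t$. We use the standard estimates $W(t)=t^{o(1)}$ and $\phi(t)=t^{1-o(1)}$. The characteristic function of $\Pm$ is
\begin{equation}\label{indicator}
1_{\Pm}(g)=\frac{\phi(q-1)}{q-1}\sum_{d\mid q-1}\frac{\mu(d)}{\phi(d)}\sum_{\psi\text{ of order }d}\psi(g);
\end{equation}
see, for example, \cite[\S2]{BCST}, where it is likewise combined with Weil's theorem. The absolute values of the coefficients in (\ref{indicator}) have sum at most $W(q-1)$.

\begin{lem}\label{count}
Let $k\geq1$, let $d_1,\ldots,d_k\in\Fq^\times$ be distinct, and let $\varepsilon_1,\ldots,\varepsilon_k\in\{\pm1\}$. The number of $g\in\Pm$ with $\chi(g+d_i)=\varepsilon_i$ for all $i$ is
\[
2^{-k}\phi(q-1)+O\bigl(kW(q-1)\sqrt q\bigr).
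\]
\end{lem}
\begin{proof}
This number differs by at most $k$ from $2^{-k}\sum_g1_{\Pm}(g)\prod_i(1+\varepsilon_i\chi(g+d_i))$. Expand the product. The constant term gives the main term. By (\ref{indicator}), each other term is a combination of sums $\sum_g\psi(g)\prod_{i\in S}\chi(g+d_i)$ with $S$ non-empty. These have modulus at most $k\sqrt q$ by Weil's theorem \cite[Thm 5.41]{LN}.
\end{proof}

This is enough when one of the summands is small.

\begin{thm}\label{small}
The bound $(\ref{bound})$ holds if $A,B$ satisfy $(\ref{sets})$, $A+B\subseteq\Pm$ and $|B|<q^{99/200}$.
\end{thm}
\begin{proof}
First let $B=\{b,b+d\}$. If $g\in A+B$, then $g+d$ or $g-d$ is in $A+B$, and so is a non-square. Since $d\neq-d$, Lemma~\ref{count} gives $(1/4+o(1))\phi(q-1)$ primitive elements for which this fails.

Now let $|B|\geq3$, put $k=\min\{|B|,\lceil\log_2q\rceil+1\}$, and choose distinct $b_1,\ldots,b_k\in B$. Every $g\in A+b_1$ is primitive, and $g+b_i-b_1$ is a non-square for $2\leq i\leq k$. Hence
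\[
|A|\leq2^{1-k}\phi(q-1)+q^{1/2+o(1)}.
\]
If $k<|B|$, the first term on the right is at most $1$. In all cases, therefore,
\[
|A+B|\leq|A||B|\leq|B|2^{1-|B|}\phi(q-1)+q^{199/200+o(1)},
\]
and $|B|2^{1-|B|}\leq3/4$.
\end{proof}

We can also see at once that $3/4$ is best possible. Take $q=3^m$ with $m$ an odd prime. There are at most $m$ odd primes dividing $q-1$, and each is congruent to $1$ modulo $m$. The sum of their reciprocals is $O((\log m)/m)$, so all but $o(q)$ non-squares are primitive. Take $B=\{0,1\}$ and $A=\{g:g,g+1\in\Pm\}$. Then $A+B$ consists of those $g\in\Pm$ for which $g+1$ or $g-1$ is primitive, and by Lemma~\ref{count} it has $(3/4+o(1))\phi(q-1)$ elements.

By Theorem~\ref{small} and symmetry, we may now suppose that both summands are large. \emph{For the rest of the paper $q$ is large, $A+B$ consists of non-squares, and}
\[
\Lambda=q^{1/200},\qquad n=\lceil\sqrt q/\Lambda\rceil,\qquad |A|\geq n.
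\]
In view of (\ref{cochrane}) we may also assume that $m\geq2$.

\section{Two spaces of functions}\label{spaces}
Write $\D{\rho}$ for the Hasse derivative of order $\rho$ in the variable $T$, so that $\D{\rho}(T+b)^x=\binom x\rho(T+b)^{x-\rho}$. Let $R$ be a power of $p$ with $1<R<q$, and let $J$ be an integer with
\begin{equation}\label{J}
3R/|A|\leq J\leq(R-1)/2.
\end{equation}
Put
\[
R'=q/R,\qquad \bar u=u^R,\qquad N=\frac{R-1}2+J,\qquad N'=\frac{R'+1}2,
\]
and note that $N<R$. Since $RN'=(q-1)/2+(R+1)/2$, every non-square $x$ satisfies
\begin{equation}\label{split}
x^{(R+1)/2}=-\bar x^{N'}.
\end{equation}

Let $k\in\{2,3\}$. We consider $\Fq$-spaces of functions of $u=(u_1,\ldots,u_k)\in B^k$. Let $\V$ and $\V'$ be spanned by the coefficients of the powers of $T$ in
\[
\prod_{l=1}^k(T+u_l)^N\qquad\text{and}\qquad\prod_{l=1}^k(T+\bar u_l)^{N'},
\]
respectively. Let $\U_e$ be spanned by the monomials in $u_1,\ldots,u_k$ of degree less than $e$ in each variable, and define $\bar\U_e$ in the same way from $\bar u_1,\ldots,\bar u_k$. The product of two spaces means the span of the products of their elements. The first lemma is a Stepanov argument in the manner of \cite{HP}.

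\begin{lem}\label{contain}
We have $\V\subseteq\U_J\V'$.
\end{lem}
\begin{proof}
Let $f(T)=\prod_l(T+u_l)^N$, let $a\in A$, and let $0\leq j<J$. As $N=(R+1)/2+J-1$, the function $(\D jf)(a)$ is the product of $\prod_l(a+u_l)^{(R+1)/2}$ and an element of $\U_J$. By (\ref{split}) the first factor equals $\pm\prod_l(\bar a+\bar u_l)^{N'}$, which lies in $\V'$.

Now apply to the coefficients of $f$ any linear functional that vanishes on $\U_J\V'$. The result is a polynomial of degree at most $kN<3R$, with a zero of order at least $J$ at every $a\in A$. By (\ref{J}) it is zero. Hence all the coefficients of $f$ lie in $\U_J\V'$.
\end{proof}

Multiplying $\V'$ by $\bar\U_e$ costs a factor $e^{k-1}$ in dimension, rather than $e^k$. For $k=2$ this was observed by Cochrane \cite[\S3.2]{Coch}. We need $k=3$, and we must avoid dividing by multiples of $p$.

\begin{lem}\label{dimension}
If $k=3$ and $1\leq e\leq R'$, then $\dim\bar\U_e\V\leq10J^3e^2R'$.
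\end{lem}
\begin{proof}
We work first over $\mathbb Q$, with indeterminates $z_1,z_2,z_3$. Write
\[
\pi(T)=\prod_l(T+z_l)=T^3+\sigma_1T^2+\sigma_2T+\sigma_3,\qquad w(T)=\pi(T)^{N'}=\sum_{s=0}^{3N'}w_sT^s.
\]
Compare the coefficients of $T^{s-1}$ in $\pi\,dw/dT=N'w\,d\pi/dT$. For $s\geq1$ we find that $\sigma_3w_s$ is a rational combination of $\sigma_2w_{s-1}$, $\sigma_1w_{s-2}$ and $w_{s-3}$, where $w_s=0$ for $s<0$.

Consider the products $Mw_s$, where $M$ is a monomial of degree less than $e$ in each $z_l$. If $s\geq1$ and $\sigma_3=z_1z_2z_3$ divides $M$, then $Mw_s$ is a combination of such products with smaller $s$. Their span is therefore generated by those with $s=0$ or $\sigma_3\nmid M$, and it has dimension at most $e^3+9e^2N'\leq10e^2R'$.

The products have integer coefficients. Neither reducing them modulo $p$ nor substituting $z_l=\bar u_l$ can increase the dimension of their span. Thus $\dim\bar\U_e\V'\leq10e^2R'$, and Lemma~\ref{contain} completes the proof.
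\end{proof}

\section{Introducing the differential operators}\label{operators}
Lemma~\ref{dimension} will provide a differential operator that annihilates many multiples of $(T+b)^N$, for every $b\in B$. We want to conclude that its leading coefficients vanish to high order at $T=-b$. In characteristic $p$ this requires a careful choice of the orders of differentiation. We use Lucas's theorem freely: modulo $p$, a binomial coefficient is the product of the binomial coefficients of the corresponding base $p$ digits.

Let $H\geq1$ and $\Row\subseteq\{0,\ldots,H-1\}$. Call a finite set $\Ord$ of non-negative integers \emph{admissible} for $(H,\Row)$ if it can be divided into \emph{blocks} such that
\begin{enumerate}
\item[(i)] elements of one block differ by less than $H$, and elements of different blocks differ by at least $H$;
\item[(ii)] for each block $\Blk$, the matrix $\bigl(\binom{N+j}{\rho}\bigr)_{j\in\Row,\,\rho\in\Blk}$ has linearly independent columns modulo $p$.
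\end{enumerate}
By (i) the blocks are naturally ordered. Given vectors $c_\rho\in\Fq[T]^\ell$, we let $L=\sum_{\rho\in\Ord}c_\rho\D\rho$ act on $y\in\Fq[T]^\ell$ by the scalar product $Ly=\sum_\rho c_\rho\cdot\D\rho y$.

\begin{lem}\label{local}
Let $\Ord$ be admissible, and let $\Blk$ be a block such that $c_\rho=0$ for all $\rho$ in higher blocks. Let $b\in\Fq$ and $U=T+b$. Suppose that, for each $j\in\Row$ and each standard basis vector $\varepsilon$, there is a $y$ with
\[
Ly=0,\qquad y\equiv U^{N+j}\varepsilon\pmod{U^{N+3H}}.
\]
Then $U^H$ divides $c_\rho$ for every $\rho\in\Blk$.
\end{lem}
\begin{proof}
Let $\rho_0=\min\Blk$, and expand $Ly$ in powers of $U$. The lower blocks have $\rho\leq\rho_0-H$, so they contribute terms of order at least $N+j-\rho_0+H$. The same is true of the contribution of $y-U^{N+j}\varepsilon$, since $j<H$ and only $\rho<\rho_0+H$ occur. Dividing by $U^{N+j-\rho_0}$, we obtain
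\[
\sum_{\rho\in\Blk}\binom{N+j}{\rho}(c_\rho\cdot\varepsilon)\,U^{\rho_0-\rho}\in U^H\Fq[U]\qquad(j\in\Row).
\]
By (ii), each $(c_\rho\cdot\varepsilon)U^{\rho_0-\rho}$ lies in $U^H\Fq[U]$.
\end{proof}

The next two lemmas supply large admissible sets.

\begin{lem}\label{binomial}
If $p\nmid\binom{x+j}{\rho}$ for $0\leq j<h$, then the matrix $\bigl(\binom{x+j}{\rho+i}\bigr)_{0\leq j,i<h}$ is non-singular modulo $p$.
\end{lem}
\begin{proof}
We have $\binom{x+j}{\rho+i}\binom{\rho+i}{i}=\binom{x+j}{\rho}\binom{x-\rho+j}{i}$, and the integer matrix $\bigl(\binom{x-\rho+j}{i}\bigr)_{j,i}$ has determinant $1$. So the given matrix, multiplied by a diagonal matrix, is non-singular modulo $p$.
\end{proof}

\begin{lem}\label{orders}
Suppose that $J\leq H<R/4$ and $\Row=\{0,\ldots,H-1\}$. Then there is an admissible set $\Ord$ with
\[
|\Ord|\geq\frac R{8\lambda(H)},\qquad\text{where }\lambda(H)=\min\bigl\{2^m,(R/H)^{3/8}\bigr\}.
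\]
\end{lem}
\begin{proof}
Let $Q$ be the least power of $p$ exceeding $4H$, and write $R=Qp^t$ with $t\geq0$. For $0\leq j<H$ we have
\[
N+j=\frac{R-Q}2+\Bigl(\frac{Q-1}2+J+j\Bigr),
\]
and the expression in parentheses lies in $[(Q-1)/2,Q)$. Hence the digits of $N+j$ in the $t+1$ places $Q/p,Q,\ldots,R/p$ are all at least $(p-1)/2$. It follows that $p\nmid\binom{N+j}\rho$ whenever $\rho<R$ is a multiple of $Q/p$ with all digits at most $(p-1)/2$.

There are $((p+1)/2)^{t+1}$ such $\rho$. List them in increasing order and keep every $v$th one, beginning with the first, where $v=\lceil2Hp/Q\rceil$. Since $Q/p\leq4H$, we have $v\leq4Hp/Q$. The numbers kept are at least $2H$ apart. For each of them take the block $\{\rho,\ldots,\rho+H-1\}$. The union $\Ord$ of these blocks is admissible by Lemma~\ref{binomial}, and
\[
|\Ord|\geq H\Bigl(\frac{p+1}2\Bigr)^{t+1}\frac Q{4Hp}\geq\frac R8\Bigl(\frac{p+1}{2p}\Bigr)^t.
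\]
Finally, $2p/(p+1)\leq\min\{2,p^{3/8}\}$ for every odd prime $p$, while $t\leq m$ and $p^t\leq R/H$.
\end{proof}

We can now place $B$ on a curve. The result applies equally to any subset of $B$.

\begin{thm}\label{curve}
Suppose that the digits of $N$ in the places $1,p,\ldots,R/p$ are all at least $(p-1)/2$. Let $H$ and $e$ be integers with
\begin{equation}\label{conditions}
J\leq H<R/4,\qquad 320J^3\lambda(H)R'/R<e\leq R',\qquad |B|H\geq eR.
\end{equation}
Then there is a non-zero $\Phi\in\Fq[X,Y]$, with $\deg_X\Phi\leq3H$ and $\deg_Y\Phi<e$, such that $\Phi(b,\bar b)=0$ for all $b\in B$.
\end{thm}
\begin{proof}
Take $k=3$, and take $\Ord$ from Lemma~\ref{orders}. We seek polynomials $c_{\rho,i}(T)$ of degree less than $R$, indexed by $\rho\in\Ord$ and $i=(i_1,i_2,i_3)\in\{0,\ldots,e-1\}^3$, such that
\begin{equation}\label{relation}
\sum_{\rho,i}c_{\rho,i}(T)\,\bar u_1^{i_1}\bar u_2^{i_2}\bar u_3^{i_3}\,\D\rho\prod_{l=1}^3(T+u_l)^N=0\qquad\text{for all }u\in B^3.
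\end{equation}
The left side has degree less than $4R$ in $T$, and its coefficients lie in $\bar\U_e\V$. By Lemma~\ref{dimension}, (\ref{relation}) amounts to at most $40J^3e^2R'R$ linear equations. There are at least $e^3R^2/(8\lambda(H))$ unknowns, so (\ref{conditions}) guarantees a non-zero solution.

Assume that $\Phi$ does not exist. Fix $b\in B$ and put $U=T+b$. For $v_1,v_2\in B\setminus\{b\}$, consider the vectors
\begin{equation}\label{vectors}
(T+v_1)^N(T+v_2)^N\,\bigl(\bar v_1^{i_2}\bar v_2^{i_3}\bigr)_{0\leq i_2,i_3<e}\in\Fq[T]^{e^2}.
\end{equation}
We claim that they span $(\Fq[T]/U^{3H})^{e^2}$ over $\Fq$. The functions $(v-b)^{-j}\bar v^i$, with $0\leq j<3H$ and $0\leq i<e$, are linearly independent on $B\setminus\{b\}$, because a relation multiplied by $(v-b)^{3H}$ would give a polynomial $\Phi$. Their products in the two variables $v_1,v_2$ are therefore independent as well. The coefficient of $U^j$ in $(T+v_1)^N(T+v_2)^N$ is
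\[
(v_1-b)^N(v_2-b)^N\sum_{j_1+j_2=j}\binom N{j_1}\binom N{j_2}(v_1-b)^{-j_1}(v_2-b)^{-j_2}.
\]
For $j<3H<R$, some term of this sum has a non-zero coefficient, since each digit of $j$ is the sum of two digits not exceeding $(p-1)/2$. Different $j$ involve different pairs $(j_1,j_2)$. Thus the $3He^2$ coordinates of (\ref{vectors}) modulo $U^{3H}$ are independent functions of $(v_1,v_2)$, which proves the claim.

Putting $u_1=b$ in (\ref{relation}) gives an operator with coefficient vectors
\[
c_\rho=\Bigl(\sum_{i_1}c_{\rho,i}(T)\,\bar b^{\,i_1}\Bigr)_{i_2,i_3}
\]
which annihilates $U^N$ times each vector (\ref{vectors}). By the claim, Lemma~\ref{local} applies to it. Let $\Blk$ be the highest block in which some $c_{\rho,i}$ is non-zero, and choose $\rho\in\Blk$ and $i_2,i_3$ so that
\[
G(T,Y)=\sum_{i_1}c_{\rho,i}(T)Y^{i_1}\neq0.
\]
These choices do not depend on $b$. We conclude that $(T+b)^H$ divides $G(T,\bar b)$ for every $b\in B$.

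Since $-T^R=\bar b-(T+b)^R$ and $H<R$, it also divides $G(T,-T^R)$. This polynomial is non-zero because $\deg_TG<R$, and it has degree less than $eR$. Hence $|B|H<eR$, contrary to (\ref{conditions}).
\end{proof}

\section{The modified operator for $q=p^3$}\label{cubic}
When $q=p^3$, no power of $p$ is close enough to $\sqrt q$ for Theorem~\ref{curve} to be useful. We use instead the multipliers $u_1^i$, and replace the last step of the proof by a count of multiplicities similar to that of Lewko \cite[\S3]{Lewko}. Here and in \S\ref{circles} we use B\'ezout's theorem on $\mathbb P^1\times\mathbb P^1$: coprime polynomials in two variables, with partial degrees at most $(d_1,d_2)$ and $(d_1',d_2')$, have at most $d_1d_2'+d_2d_1'$ common zeros, counted with multiplicity.

\begin{lem}\label{multiplicity}
Let $G\in\Fq[T,X]$ be non-zero, with $\deg_TG<D\leq p^2$ and $\deg_XG<E$. If $(T+b)^H$ divides $G(T,b)$ for $n$ distinct values of $b$, then
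\[
(n-E)H\leq nE+2DE+p(D+E).
\]
\end{lem}
\begin{proof}
Discard the fewer than $E$ values of $b$ for which $G(T,b)=0$ identically. We sum the order of $G(T,b)$ at $T=-b$ over the remaining values, treating the absolutely irreducible factors of $G$ one at a time. Factors not involving $T$ contribute nothing, and the factors $T+X$ contribute at most $nE$ in total.

As $\deg_TG<p^2$, any other factor can be written as $\Psi(T^s,X)$, where $s\in\{1,p\}$ and $\Psi(S,X)$ is irreducible with $\partial\Psi/\partial S\neq0$. Let $(d_1,d_2)$ be the partial degrees of $\Psi$, and let $\mu_b$ be the order of $\Psi(S,b)$ at $S=-b^s$. This factor contributes $s\sum_b\mu_b$.

The polynomial $\Psi(-X^s,X)$ is non-zero, since otherwise $(T+X)^s$ would divide our factor. So $\mu_b\geq1$ for at most $sd_1+d_2$ values of $b$. Moreover, $\Psi$ and $\partial\Psi/\partial S$ are coprime, and they meet at $(-b^s,b)$ with multiplicity at least $\mu_b-1$. Hence
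\[
\sum_b\mu_b\leq sd_1+d_2+2d_1d_2.
\]
Now sum over the factors, using $\sum sd_1<D$ and $\sum d_2<E$.
\end{proof}

\begin{thm}\label{cubes}
If $q=p^3$ and $p$ is sufficiently large, then $|B|<n$.
\end{thm}
\begin{proof}
Otherwise we may suppose that $|B|=n$. Take $k=2$, $R=p^2$ and $J=\lceil3\Lambda\sqrt p\rceil$, so that (\ref{J}) holds. Note that $\Lambda=p^{3/200}$, and that the digits of $N$ are $N_0=(p-1)/2+J$ and $N_1=(p-1)/2$. By Lemma~\ref{contain}, the sum of the spaces $u_1^i\V$ with $0\leq i<J$ has dimension at most
\begin{equation}\label{cubedim}
2J^2(2N'+1)\ll\Lambda^2p^2.
\end{equation}

Put $h_0=\lfloor p/4\rfloor$, $h_1=\lfloor(n-1)/(3p)\rfloor$ and $H=ph_1$. Let
\[
\Row=\{j_0+pj_1:0\leq j_0<h_0,\ 0\leq j_1<h_1\},
\]
and let $\Ord$ be the union of the blocks $\Row+2vH$ for $0\leq v<\lfloor p/(4h_1)\rfloor$. Then $|\Ord|\gg p^2$. For $j=j_0+pj_1\in\Row$, the digits of $N+j$ are $N_0+j_0$ and $N_1+j_1$. The matrix in condition (ii) is therefore the Kronecker product of
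\[
\Bigl(\binom{N_0+j_0}{i_0}\Bigr)_{0\leq j_0,i_0<h_0}\qquad\text{and}\qquad\Bigl(\binom{N_1+j_1}{2vh_1+i_1}\Bigr)_{0\leq j_1,i_1<h_1}.
\]
Both are non-singular by Lemma~\ref{binomial}, since $2vh_1\leq N_1\leq N_1+j_1<p$. Thus $\Ord$ is admissible.

Let $D=\lfloor p^{7/4}\rfloor$. We seek polynomials $c_\rho(T,X)$, not all zero, with $\deg_Tc_\rho<D$ and $\deg_Xc_\rho<J$, such that
\[
\sum_{\rho\in\Ord}c_\rho(T,u_1)\,\D\rho\bigl((T+u_1)^N(T+u_2)^N\bigr)=0\qquad\text{for all }(u_1,u_2)\in B^2.
\]
There are $|\Ord|DJ\gg\Lambda p^{17/4}$ unknowns, and by (\ref{cubedim}) there are $O(\Lambda^2p^4)$ equations. So a solution exists.

Fix $b\in B$ and put $U=T+b$. The functions $(x-b)^{-j}$ with $0\leq j<3H$ are independent on $B\setminus\{b\}$, because $3H\leq n-1$. Also $p\nmid\binom Nj$ for $j\in\Row$. Hence, for each $j\in\Row$, some linear combination of the polynomials $(T+x)^N$ with $x\in B\setminus\{b\}$ is congruent to $U^j$ modulo $U^{3H}$. Thus Lemma~\ref{local} applies with $\ell=1$.

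Let $G$ be the non-zero $c_\rho$ with largest $\rho$. Then $(T+b)^H$ divides $G(T,b)$ for all $b\in B$, and Lemma~\ref{multiplicity} with $E=J$ gives $p^3/\Lambda^2\ll p^{11/4}$. This is false for large $p$.
\end{proof}

Theorem~\ref{inverse} is now established for $m=1$ and $m=3$, since its hypotheses cannot hold in those cases.

\section{Lines and circles}\label{circles}
\subsection{A curve of small degree}
Suppose that $m=2$ or $m\geq4$, and that $|B|\geq n$. Take $R=p^{\lfloor m/2\rfloor}$ and put $\kappa=R'/R$. Thus $\kappa=1$ if $m$ is even, and $\kappa=p$ if $m$ is odd. Consecutive numbers of the form $cp^i$ with $1\leq c\leq(p-1)/2$ have ratio at most $3$, so we may choose $J$ of this form with $3\Lambda\leq J\leq9\Lambda$. Then (\ref{J}) holds, and $N$ satisfies the digit condition in Theorem~\ref{curve}.

For $\Psi\in\overline{\F}_q[X,Y]$, let $\Psi^*$ be obtained from $\Psi(Y^\kappa,X)$ by raising every coefficient to the power $R'$. Then
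\begin{equation}\label{star}
\Psi^*(u,\bar u)=\Psi(u,\bar u)^{R'}\qquad(u\in\Fq).
\end{equation}
The \emph{points} of $\Psi$ are the $u\in\Fq$ with $\Psi(u,\bar u)=0$. When $m$ is even we write $r=R=\sqrt q$, and we call $\Psi$ \emph{real} if it is absolutely irreducible and $\Psi^*$ is a constant multiple of $\Psi$. In that case $\deg_X\Psi=\deg_Y\Psi$, and we call this common value the \emph{degree} of $\Psi$.

\begin{lem}\label{realcurve}
The exponent $m$ is even, and there is a real $\Psi$ of some degree $d\leq\Lambda^9$ that has at least $dr/\Lambda^9$ points in $B$.
\end{lem}
\begin{proof}
We may suppose that $|B|=n$. Put $\lambda_0=\min\{2^m,R^{3/8}\}$. We have $\kappa\lambda_0\ll q^{17/80}$. Indeed, $\lambda_0\leq q^{3/16}$ always, and $\kappa\leq q^{1/40}$ if $m$ is even or $m\geq40$. In the remaining cases $\lambda_0\ll1$ and $\kappa\leq q^{1/5}$. Set
\[
e_1=\lceil10^6\Lambda^3\kappa\lambda_0\rceil,\qquad H_1=\lceil e_1R/n\rceil.
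\]
As $R=\sqrt{q/\kappa}$, we have $e_1/\sqrt\kappa\leq H_1\leq2\Lambda e_1/\sqrt\kappa$. It follows that $(H_1,e_1)$ satisfies (\ref{conditions}). Let $\Phi$ be the polynomial given by Theorem~\ref{curve}.

Let $\Psi$ be an absolutely irreducible factor of $\Phi$, with partial degrees $(d_1,d_2)$. Then $\Psi^*$ has partial degrees $(d_2,\kappa d_1)$. If $\Psi\nmid\Psi^*$, then (\ref{star}) and B\'ezout's theorem show that $\Psi$ has at most $\kappa d_1^2+d_2^2$ points. The total number of points of all such factors is at most
\[
9\kappa H_1^2+e_1^2\ll\Lambda^8q^{17/40}=o(n).
\]
Suppose instead that $\Psi\mid\Psi^*$. The map $(X,Y)\mapsto(Y^\kappa,X)$ is a homeomorphism of the plane in the Zariski topology, so the zero set of $\Psi^*$ is irreducible. Hence $\Psi^*$ is a constant multiple of a power $\Psi^s$. Comparing degrees gives $d_2=sd_1$ and $\kappa d_1=sd_2$, so that $\kappa=s^2$. This is impossible if $\kappa=p$. We conclude that $m$ is even, that $e_1\ll\Lambda^3q^{3/16}$, and that at least $n/2$ elements of $B$ are points of real factors of $\Phi$.

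The degrees of these factors may still be too large, and we reduce them by a second application of Theorem~\ref{curve}. Assign each of the above elements to one real factor of which it is a point. Define the \emph{density} of a factor to be the number of elements assigned to it, divided by its degree. The degrees have sum less than $e_1$, so the factors of density less than $n/(4e_1)$ account for fewer than $n/4$ elements. Divide the other densities into dyadic ranges. We obtain a number $\Delta\geq n/(4e_1)$ and a family of distinct real factors, with densities in $[\Delta,2\Delta)$, whose assigned elements form a set $B'$ with
\[
|B'|\gg n/\log n,\qquad\text{and hence}\qquad|B'|\geq r/\Lambda^2.
\]
The sum $D_0$ of the degrees in this family exceeds $r/(2\Lambda^2\Delta)$.

We claim that $\Delta\geq r/\Lambda^9$. Suppose not, and put
\[
H=\lfloor\Delta/4\rfloor,\qquad e=\lceil10^6\Lambda^3(r/\Delta)^{3/8}\rceil.
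\]
Since $\Delta\gg q^{5/16}/\Lambda^4$, we have $H\geq q^{29/100}$ and $e\leq q^{1/10}$. Also $H<r/4$ and $\lambda(H)\leq2(r/\Delta)^{3/8}$. Thus (\ref{conditions}) holds with $B'$ in place of $B$, and Theorem~\ref{curve} gives a polynomial $\Phi'$ of which every element of $B'$ is a point.

A member of our family of degree $d$ has at least $d\Delta>d(3H+e)$ points in $B'$. By B\'ezout's theorem it divides $\Phi'$. Hence $D_0\leq\deg_Y\Phi'<e$, which gives
\[
r/\Delta\ll\Lambda^5(r/\Delta)^{3/8}.
\]
Therefore $r/\Delta\ll\Lambda^8$, a contradiction. This proves the claim. Any member of the family now has the required number of points, and its degree is at most $n/\Delta\leq\Lambda^9$.
\end{proof}

\subsection{A curve of degree one}
From now on $q=r^2$. Let $\chi_r$ be the quadratic character of $\F_r$, so that $\chi(u)=\chi_r(u\bar u)$. Fix $\theta\neq0$ with $\bar\theta=-\theta$, and use coordinates $X=x+\theta y$, $Y=x-\theta y$.

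If $\Psi$ is real of degree $d$, then as a polynomial in $x,y$ it is proportional to its conjugate. After normalising one coefficient to be $1$, it therefore defines an absolutely irreducible plane curve over $\F_r$, of total degree at most $2d$. The set $\C$ of points of $\Psi$ is the set of $\F_r$-points of this curve, and so $|\C|\leq2dr$. We need Weil's theorem for curves \cite{Per} in the following form. If $F\in\F_r[x,y]$ has degree at most $4$ and is not a square in the function field of the curve over $\overline{\F}_r$, then
\begin{equation}\label{weil}
\sum_{u\in\C}\chi_r(F(u))\ll d^2\sqrt r.
\end{equation}

\begin{lem}\label{degreeone}
Let $\Psi$ be real of degree $d\leq\Lambda^9$, and suppose that $|B\cap\C|\geq dr/\Lambda^9$. Put $A_0=A$ if $d\geq2$, and $A_0=\{a\in A:-a\notin\C\}$ if $d=1$. Then
\[
|A_0|\ll d^2+\frac{dr}{|B\cap\C|}.
\]
\end{lem}
\begin{proof}
If $\partial\Psi/\partial Y$ were zero, then so would be $\partial\Psi/\partial X$, as $\Psi$ is real, and $\Psi$ would be a $p$th power. So $\Psi$ is separable in $Y$. Considering its leading coefficient and its discriminant, we see that $\Psi(-a,Y)$ has $d$ simple roots for all but $O(d^2)$ values of $a$. Remove the exceptional values from $A_0$, and call the resulting set $A_1$.

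For $a\in A$ let $F_a=(X+a)(Y+\bar a)\in\F_r[x,y]$. If $a\in A_1$, then $\Psi(-a,Y)$ has a simple root $y_a\neq-\bar a$, by the definition of $A_0$. The point $(X,Y)=(-a,y_a)$ is smooth, and $F_a$ has a simple zero there. If $a'\neq a$ and $\bar a'\neq-y_a$, then $F_{a'}$ does not vanish at this point. Thus, for each $a\in A_1$, the estimate (\ref{weil}) applies to $F_aF_{a'}$ for all but at most two values of $a'$.

For $u\in B\cap\C$ we have $\chi_r(F_a(u))=\chi(a+u)=-1$. Hence
\[
|A_1|^2|B\cap\C|\leq\sum_{u\in\C}\Bigl(\sum_{a\in A_1}\chi_r(F_a(u))\Bigr)^2\leq4dr|A_1|+O\bigl(d^2\sqrt r\,|A_1|^2\bigr).
\]
Since $\Lambda^{18}=o(\sqrt r)$, we have $d^2\sqrt r=o(|B\cap\C|)$. It follows that $|A_1|\ll dr/|B\cap\C|$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{inverse}$]
By (\ref{cochrane}), Theorem~\ref{cubes} and Lemma~\ref{realcurve}, the order $q$ is a square, and there is a real $\Psi$ to which Lemma~\ref{degreeone} applies. That lemma gives $|A_0|\ll\Lambda^{18}=o(|A|)$. Hence $d=1$, and $-\C$ contains at least $r/(2\Lambda)$ elements of $A$.

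Now apply Lemma~\ref{degreeone} to $\Psi(-X,-Y)$, with the roles of $A$ and $B$ exchanged. It shows that all but $O(\Lambda)$ elements of $B$ lie in $\C$. A final application to $\Psi$ shows the same for $-A$.

If $\Psi$ has no term in $XY$, then $\C$ is a line. Otherwise we may scale $\Psi$ so that $XY$ has coefficient $1$. Then $\Psi^*=\Psi$, which means that $\Psi=(X-c)(Y-\bar c)-\nu$ with $c\in\Fq$ and $\nu\in\F_r$. Irreducibility gives $\nu\neq0$, and so $\C$ is a circle.
\end{proof}

\subsection{Primitive elements missed by a circle}
It remains to show that the differences of a line or circle omit many primitive elements.

\begin{proof}[Proof of Theorem $\ref{main}$]
The sharpness of $3/4$ was shown in \S\ref{sums}. By Theorem~\ref{small} we may assume that $|A|,|B|\geq q^{99/200}$. Primitive elements are non-squares, so Theorem~\ref{inverse} applies and gives a line or circle $\C$ in $\F_{r^2}$. As $|\C|\leq r+1$, we have $|A|,|B|\ll r$. Hence all but $O(\Lambda r)=o(\phi(q-1))$ elements of $A+B$ lie in the difference set $\C-\C$. If $\C$ is a line, then $|\C-\C|=r$ and we are done.

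Suppose that $\C$ is a circle. Translation does not change $\C-\C$, so we may take $\C=\{u:u\bar u=\nu\}$. Let $x=u-v$ with $u,v\in\C$, and put $g=x\bar x$ and $z=u\bar v$. Then $g=2\nu-z-\bar z$ and $z\bar z=\nu^2$, whence
\[
g(g-4\nu)=(z-\bar z)^2.
\]
The element $z-\bar z$ is either zero or outside $\F_r$. So $g(g-4\nu)$ is not a non-zero square in $\F_r$.

The norm $x\mapsto x\bar x$ maps $\Pm$ onto the primitive elements of $\F_r$, with fibres of equal size. By Lemma~\ref{count}, applied in $\F_r$, a proportion $1/2+o(1)$ of these primitive elements $g$ have $\chi_r(g-4\nu)=-1$. For each of them $g(g-4\nu)$ is a non-zero square, so no $x$ of norm $g$ lies in $\C-\C$. Thus $|A+B|\leq(1/2+o(1))\phi(q-1)$ in this case, and (\ref{bound}) follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Blok}
A.~Blokhuis, On subsets of $GF(q^2)$ with square differences, \emph{Indag. Math.} \textbf{46} (1984), 369--372.

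\bibitem{BCST}
A.~R. Booker, S.~D. Cohen, N.~Sutherland and T.~Trudgian, Primitive values of quadratic polynomials in a finite field, \emph{Math. Comp.} \textbf{88} (2019), 1903--1912.

\bibitem{Coch}
A.~Cochrane, Breaking the square-root barrier for Paley cliques and bilinear character sums, arXiv:2612.36673 (2026).

\bibitem{DS}
C.~Dartyge and A.~S\'ark\"ozy, On additive decompositions of the set of primitive roots modulo $p$, \emph{Monatsh. Math.} \textbf{169} (2013), 317--328.

\bibitem{HP}
B.~Hanson and G.~Petridis, Refined estimates concerning sumsets contained in the roots of unity, \emph{Proc. London Math. Soc.} (3) \textbf{122} (2021), 353--358.

\bibitem{Kal}
A.~Kalmynin, On additive irreducibility of multiplicative subgroups, arXiv:2504.10202 (2025).

\bibitem{Lewko}
M.~Lewko, A Szemer\'edi--Trotter theorem in arbitrary fields, arXiv:2609.27023 (2026).

\bibitem{LN}
R.~Lidl and H.~Niederreiter, \emph{Finite Fields}, 2nd ed., Cambridge University Press, 1997.

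\bibitem{Per}
G.~I. Perel'muter, Estimation of a sum along an algebraic curve, \emph{Mat. Zametki} \textbf{5} (1969), 373--380.

\bibitem{RT}
M.~Rudnev and F.~Tyrrell, Multiplicative subgroups of prime fields are not sumsets, arXiv:2607.24270 (2026).

\bibitem{Sark}
A.~S\'ark\"ozy, On additive decompositions of the set of quadratic residues modulo $p$, \emph{Acta Arith.} \textbf{155} (2012), 41--51.

\bibitem{Shp}
I.~E. Shparlinski, Additive decompositions of subgroups of finite fields, \emph{SIAM J. Discrete Math.} \textbf{27} (2013), 1870--1879.

\bibitem{WuShe}
H.-L. Wu and Y.-F. She, On additive decompositions of primitive elements in finite fields, arXiv:2202.05021 (2022).

\end{thebibliography}

\end{document}
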